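\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Specialthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Me}{\mathsf{Me}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\catO}{\mathbf{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inv}{inv}
\renewcommand{\theenumi}{\roman{enumi}}

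\begin{document}

\title[Tangle invariants via coherent sheaves and category O]{Tangle invariants via derived categories of coherent sheaves and category O}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Kamnitzer proved that their geometric tangle invariant gives Khovanov homology on links. We extend this comparison to all tangles. Their categories have semiorthogonal decompositions, preserved by the tangle functors, whose pieces form the categorification of Chen--Khovanov and Stroppel. Conversely, the geometric functor of a tangle can be rebuilt from its Khovanov complex. We also compare the geometric theory with category O for sl(m) and all of its fundamental representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two categorifications}
Let $V$ be the standard representation of $U_q(\fsl_2)$. The Reshetikhin--Turaev invariant of an $(n,n')$ tangle $T$ is a map $V^{\otimes n}\to V^{\otimes n'}$. We compare two ways of lifting it to a functor.

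The first is geometric. Cautis and Kamnitzer \cite{CK1} construct functors
\[ \Psi(T):D(Y_n)\to D(Y_{n'}), \]
where $Y_n$ is an iterated $\mathbb{P}^1$ bundle and $D(Y_n)$ is its bounded derived category of $\C^\times$-equivariant coherent sheaves.

The second is algebraic. Chen and Khovanov \cite{ChK}, extending \cite{Kh}, attach a finite dimensional graded algebra $K_{n,k}$ to each weight space of $V^{\otimes n}$. They construct functors
\[ \Phi(T):D(K_{n,k})\to D(K_{n',k'}),\qquad n-2k=n'-2k', \]
between bounded derived categories of graded modules. Brundan and Stroppel \cite{BS3} identified these categories and their bimodules with the parabolic categories O and projective functors used in \cite{BFK,St}.

For a link, $\Psi$ gives Khovanov homology \cite[Theorem 8.2]{CK1}. The comparison for other tangles is raised in the introduction of \cite{CK1} and left open there. It cannot take the form of an equivalence between $D(Y_n)$ and $\bigoplus_k D(K_{n,k})$, because $D(Y_n)$ is indecomposable as a graded category (Proposition \ref{pr:nosplit}). We show that the two theories agree once the direct sum is replaced by a semiorthogonal decomposition.

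\subsection{Comparison for tangles}
The variety $Y_n$ has tautological line bundles $\E_1,\dots,\E_n$. For $\delta\in\{0,1\}^n$ put $\E^\delta=\bigotimes_i\E_i^{\delta_i}$. Let $D_{n,k}\subset D(Y_n)$ be generated by the shifts of the $\E^\delta$ with $\sum\delta_i=k$. We write $\sh{1}$ for $[1]\{-1\}$ on the geometric side and for the grading shift on the algebraic side. In section \ref{se:arc} we prove the following result.

\begin{Specialthm}[Proposition \ref{pr:sod} and Theorem \ref{th:tangles}]\label{A}
There is a semiorthogonal decomposition $D(Y_n)=\langle D_{n,n},\dots,D_{n,0}\rangle$, and $\Psi(T)$ maps $D_{n,k}$ to $D_{n',k'}$. There are equivalences $\Theta:D_{n,k}\to D(K_{n,k})$, commuting with $\sh{1}$, such that
\[ \Theta\circ\Psi(T)\cong\Phi(T)\circ\Theta \]
for every tangle $T$. On each $D_{n,k}$, the maps which the two theories assign to a tangle cobordism agree up to a non-zero scalar.
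\end{Specialthm}

The case $n=n'=0$ recovers the comparison theorem of \cite{CK1}. The functor $\Psi(T)$ also acts on the extensions between the pieces $D_{n,k}$, so it could contain further information about $T$. In section \ref{se:recover} we show that all of it comes from the Khovanov complex. Let $I_r\sqcup T$ denote $T$ with $r$ vertical strands added on the left.

\begin{Specialthm}[Theorem \ref{th:recover}]\label{Bth}
For $(n,n')$ tangles $T,T'$ the following are equivalent.
\begin{enumerate}
\item $\Psi(I_r\sqcup T)\cong\Psi(I_r\sqcup T')$ for all $r\ge0$.
\item $\Phi(I_r\sqcup T)\cong\Phi(I_r\sqcup T')$ for all $r\ge0$.
\item The Khovanov complexes of $T$ and $T'$ are homotopy equivalent in Bar-Natan's category of dotted cobordisms over $\C$.
\end{enumerate}
\end{Specialthm}

Both theorems come from a result about $\fsl_m$. Here the variety $Y_\beta$ corresponds to $\Lambda^{\beta_1}\C^m\otimes\dots\otimes\Lambda^{\beta_n}\C^m$, and the functors for labelled tangles are built from a categorical action of $\fsl_n$ \cite{CK2,CKL1,C1}. We call the functors built in this way ladder functors. They also act on graded parabolic category O, which is the setting of the invariants of \cite{MS,Su}.

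\begin{Specialthm}[Theorem \ref{th:O}]\label{Cth}
For every $m\ge2$ and every $\beta$, the category $D(Y_\beta)$ has a finite filtration by admissible subcategories, indexed by weights $\mu$ and preserved by all ladder functors. The subquotient of weight $\mu$ is equivalent to the bounded derived category of the block of graded category O with parabolic type $\mu$ and singularity $\beta$. These equivalences intertwine all ladder functors, and in particular those of tangles labelled by fundamental representations.
\end{Specialthm}

The main work is in section \ref{se:filtration}. We compute how trivalent vertices act on Kapranov's exceptional bundles on $Y_\beta$. In each subquotient these bundles turn out to be the standard objects of a highest weight category on which $\fsl_n$ acts by exact functors. The uniqueness theorem of Losev and Webster \cite{LW} then identifies this category.

\subsection{Earlier work and further questions}
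The geometric and algebraic \emph{link} homologies are known to agree for all $m$ \cite{C1,C2,MW}. That comparison needs only the objects obtained from the empty diagram by ladder functors. These account for the invariant vectors in the tensor product, whereas we need the whole category. We use Cautis's theorem \cite{C2} that quiver Hecke algebras act on the geometric kernels.

Stroppel and Webster \cite{SW} and Anno and Nandakumar \cite{AN} relate sheaves on Springer fibres to arc algebras and their annular versions. Webster \cite{W} describes the derived categories of certain open subsets of $Y_\beta$ by cylindrical KLRW algebras, and defines tangle functors which he expects to match those of \cite{CK2}. Qiu and Takeda \cite{QT} use tilting bundles to compute the Cautis--Kamnitzer functors.

Our filtration is modelled on the filtration of equivariant sheaves on the Springer resolution by convex hulls of weights \cite{Be}. Its relation to orbits in the affine Grassmannian \cite{ABG} suggested Theorem \ref{Cth}, although we do not use those results. The wall-crossing arguments in section \ref{se:filtration} follow the usual ones for category O.

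We work over $\C$ throughout and do not treat integer coefficients. We do not give an algebraic description of the bimodules which glue the $D_{n,k}$ together. We also do not decide whether $\Phi(T)\cong\Phi(T')$, with no added strands, implies $\Psi(T)\cong\Psi(T')$.

\section{Geometric background}

\subsection{The varieties}
Fix $m\ge2$. For $\beta\in\{0,\dots,m\}^n$ let
\[ Y_\beta=\{0=L_0\subset\dots\subset L_n\subset\C^m\otimes\C((z))/\C[[z]] : \dim L_i/L_{i-1}=\beta_i,\ zL_i\subset L_{i-1}\}. \]
Put $Q_i=L_i/L_{i-1}$. Forgetting $L_n$ makes $Y_\beta$ the bundle of $\beta_n$-planes in the rank $m$ bundle $z^{-1}L_{n-1}/L_{n-1}$. Hence $Y_\beta$ is smooth and projective of dimension $\sum\beta_i(m-\beta_i)$. Entries equal to $0$ may be inserted or deleted without changing $Y_\beta$. When $m=2$ and $\beta=(1^n)$ we get $Y_n$, and $Q_i=\E_i$.

The group $\C^\times$ acts by $t\cdot z^k=t^{2k}z^k$. As in \cite{CK1}, the equivariant shift is normalized so that $z:L_i\to L_{i-1}\{2\}$ is equivariant. Put
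\[ \sh{1}=[1]\{-1\},\qquad \Hom^*(X,X')=\bigoplus_{i,j}\Hom(X,X'[i]\{j\}). \]
The element $-1\in\C^\times$ fixes $Y_\beta$ pointwise. We use its action on sheaves to cancel the Koszul signs caused by $[1]$, so that $\sh{1}$ behaves as an ordinary grading shift. A \textbf{shift} of $X$ is any $X[i]\sh{j}$. A set of objects \textbf{generates} the smallest thick subcategory containing all their shifts.

\subsection{Vector bundles on $Y_\beta$}
Let $\rho_k=(k-1,\dots,1,0)$. We regard a set $U$ of $k$ integers as a decreasing sequence. For a bundle $Q$ of rank $k$, let $\Sigma^U(Q)$ be its Schur power with highest weight $U-\rho_k$.

A \textbf{label} for $\beta$ is a sequence $S=(S_1,\dots,S_n)$ of subsets of $\{0,\dots,m-1\}$ with $|S_i|=\beta_i$. Its \textbf{weight} is $\mu=(\mu_0,\dots,\mu_{m-1})$, where $\mu_a=\#\{i:a\in S_i\}$. Define
\begin{gather*}
\V(S)=\bigotimes_i\Sigma^{S_i}(Q_i),\qquad \Delta(S)=\V(S)\{\inv(S)\},\\
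\inv(S)=\sum_{i<j}\#\{(u,v)\in S_i\times S_j:u>v\}.
\end{gather*}
Fix a total order on the subsets of $\{0,\dots,m-1\}$ in which subsets with larger sum come first. Write $S\prec S'$ if $S_i$ comes before $S'_i$ at the last index $i$ where the two labels differ.

\begin{Lemma}\label{le:kap}
The objects $\Delta(S)$ generate $D(Y_\beta)$. We have $\Hom^*(\Delta(S),\Delta(S))=\C$, and $\Hom^*(\Delta(S),\Delta(S'))=0$ if $S\succ S'$.
\end{Lemma}
\begin{proof}
Let $\pi$ be a bundle of $k$-planes in a rank $m$ bundle, with tautological subbundle $Q$. By Kapranov \cite{Ka}, the $\Sigma^U(Q)$ with $U\subset\{0,\dots,m-1\}$ generate the derived category relative to the base. Moreover $\pi_*\mathcal{H}om(\Sigma^UQ,\Sigma^{U'}Q)$ is $\O$ if $U=U'$, and otherwise vanishes unless $U'$ has smaller sum than $U$. Pushing down the tower gives the statements about $\Hom^*$. So the $\Delta(S)$ generate an admissible subcategory. Its orthogonal is zero, since this is true after forgetting the equivariant structure.
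\end{proof}

\subsection{Merging and splitting}
Suppose that $(\beta_i,\beta_{i+1})=(a,b)$ with $a+b\le m$. Let $\bar\beta$ be obtained by replacing these two entries by their sum. We have maps
\[ Y_{\bar\beta}\xleftarrow{\ q\ }X=\{zL_{i+1}\subset L_{i-1}\}\xrightarrow{\ \iota\ }Y_\beta, \]
where $q$ forgets $L_i$ and is the bundle of $a$-planes in $L_{i+1}/L_{i-1}$. The subscheme $X$ is the zero scheme of the section $z$ of $\mathcal{H}om(Q_{i+1},Q_i)\{2\}$. It has codimension $ab$, so this section is regular. Define the \textbf{merge} and \textbf{split} functors by
\[ \Me_{a,b}=q_*\big(\iota^*(\cdot)\otimes(\det Q_{i+1})^{-a}\big),\qquad \Sp_{a,b}=\iota_*\big(q^*(\cdot)\otimes(\det Q_i)^{b}\big)\{ab\}. \]
The relative canonical bundle of $q$ is $\omega_q=(\det Q_i)^b\otimes(\det Q_{i+1})^{-a}$, and the normal bundle of $X$ has determinant $\omega_q\{2ab\}$. Grothendieck duality therefore gives the right adjoints
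\begin{equation}\label{eq:adj}
\Me_{a,b}^R\cong\Sp_{a,b}\sh{ab},\qquad \Sp_{a,b}^R\cong\Me_{a,b}\sh{-ab}.
\end{equation}

\subsection{Ladder functors}\label{se:ladder}
Suppose that $(\beta_i,\beta_{i+1})=(k,l)$, and let $\beta'$ have $(k-1,l+1)$ in these places. Define
\[ \bF_i=\Me_{1,l}\circ\Sp_{k-1,1}:D(Y_\beta)\to D(Y_{\beta'}),\qquad \bE_i=\Me_{k-1,1}\circ\Sp_{1,l}:D(Y_{\beta'})\to D(Y_\beta). \]
These are zero if an entry leaves the range $\{0,\dots,m\}$. By \eqref{eq:adj} they are biadjoint up to a power of $\sh{1}$, and
\begin{equation}\label{eq:FR}
\bF_i^R\cong\bE_i\sh{1-\beta_i+\beta_{i+1}}.
\end{equation}
The intermediate variety has entries $(k-1,1,l)$. The two subvarieties $X$ in it have codimensions $k-1$ and $l$. Their intersection is smooth of codimension $k-1+l$, and is identified with
\[ W=\{(L,L')\in Y_\beta\times Y_{\beta'}:L'_i\subset L_i,\ L'_j=L_j\text{ for }j\ne i\}. \]
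So the kernels of $\bF_i$ and $\bE_i$ are
\[ \O_W\otimes\det(L'_i/L_{i-1})\otimes\det(L_{i+1}/L_i)^{-1}\{k-1\}\quad\text{and}\quad\O_W\otimes(L_i/L'_i)^{l-k+1}\{l\}. \]
These are the kernels of geometric skew Howe duality \cite{CKL1,C1} (see also \cite{CK3}). Some sources exchange the letters $\bE$ and $\bF$.

\begin{Theorem}[{Cautis \cite[Corollary 14.7]{C2}}]\label{th:cautis}
These kernels form a 2-representation of $\fsl_n$ in the sense of Khovanov--Lauda, with grading shift $\sh{1}$. In particular there are morphisms of kernels
\[ x:\bF_i\to\bF_i\sh{2},\qquad\tau:\bF_i\bF_j\to\bF_j\bF_i\sh{-\alpha_i\cdot\alpha_j} \]
which satisfy the quiver Hecke relations of type $A_{n-1}$.
\end{Theorem}

Here the $\alpha_i$ are the simple roots. In type $A$, all choices of the scalars in these relations are equivalent under rescaling.

A 2-representation has divided powers $\bE_i^{(r)},\bF_i^{(r)}$ and Rickard complexes. When $\beta_i\ge\beta_{i+1}$, the terms of the Rickard complex are $\bF_i^{(\beta_i-\beta_{i+1}+s)}\bE_i^{(s)}\sh{-s}$ for $s\ge0$. In the other case the roles of $\bE_i$ and $\bF_i$ are exchanged. Its convolution $\bT_i$ is an equivalence \cite{CKL2}.

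A \textbf{ladder functor} is a composition of divided powers, functors $\bT_i^{\pm1}$ and shifts. A tangle diagram labelled by fundamental representations of $\fsl_m$ determines a ladder functor \cite{C1}. One pads $\beta$ with entries $0$ and $m$, and uses divided powers for the caps and cups and shifts of $\bT_i^{\pm1}$ for the crossings. The same recipe applies to the algebraic 2-representations below.

\section{Background to tensor product categorifications}

\subsection{Tilting objects and bimodules}\label{se:morita}
For a finite dimensional graded algebra $A$, let $D(A)$ be the bounded derived category of finite dimensional graded modules, with $M\sh{1}_d=M_{d+1}$. All our triangulated categories carry their standard dg enhancements, using \cite{Dr} for Verdier quotients. Functors commute with $\sh{1}$, and functors and their morphisms are understood at the enhanced level. Thus Fourier--Mukai kernels and their morphisms act on any subquotient which the kernels preserve.

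Suppose that $P$ generates an idempotent complete category $D$, and that $\Hom(P,P\sh{j}[i])=0$ for $i\ne0$. Let $A$ be the opposite of the graded algebra $\bigoplus_j\Hom(P,P\sh{j})$. Then $\bigoplus_j\mathrm{RHom}(P,\cdot\,\sh{j})$ identifies $D$ with the category of perfect complexes of graded $A$-modules \cite{Ke}.

A functor between two such categories is given by a complex of graded bimodules, compatibly with composition and cones. If the functor takes projectives to projectives, this complex is a single bimodule, which is determined by the restriction of the functor to projectives. There are no negative Ext groups between bimodules. Hence the only convolution of a finite complex of such functors is the corresponding complex of bimodules \cite[Proposition 8.3]{CK1}.

\subsection{The uniqueness theorem}
Fix $n\ge2$ and a weight $\mu$. As $\beta$ varies, the labels of weight $\mu$ index the monomial basis $v_S$ of the $\fsl_n$-module
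\[ \Lambda^{\mu_0}\C^n\otimes\dots\otimes\Lambda^{\mu_{m-1}}\C^n. \]
The factor of $v_S$ numbered $a$ is the wedge of the basis vectors $v_i$ with $a\in S_i$. The Chevalley generator $f_i$ acts by summing over all ways of moving an element of $S_i\smallsetminus S_{i+1}$ to $S_{i+1}$, and $e_i$ moves elements in the other direction. Put
\[ r_{j,a}(S)=\sum_{i\le j}\#\{u\in S_i:u\ge a\}. \]
For labels with the same $\beta$ and $\mu$, write $S\le S'$ if $r_{j,a}(S)\le r_{j,a}(S')$ for all $j,a$. Equivalently, for each $a$ the total weight of the first $a$ factors of $v_S$ dominates that of $v_{S'}$. This is the order used in \cite{LW,BLW}.

A \textbf{graded tensor product categorification} of type $\mu$ consists of a finite dimensional graded algebra $A=\bigoplus_\beta A_\beta$, functors $\bE_i,\bF_i$ given by graded bimodules, and morphisms $x,\tau$ as in Theorem \ref{th:cautis}. We require \eqref{eq:FR}, and we require the following after forgetting the grading.
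\begin{enumerate}
\item The $A$-modules form a highest weight category whose poset is the set of labels of weight $\mu$ with the order $\le$.
\item The functors $\bE_i,\bF_i$ are biadjoint and preserve the modules with a standard filtration.
\item Sending the class of the standard module labelled $S$ to $v_S$ takes $[\bE_i],[\bF_i]$ to $e_i,f_i$.
\end{enumerate}
Without the grading this is the notion defined in \cite[section 2]{BLW}.

The basic example is as follows \cite{BLW}. Let $N=\sum\mu_a$, and consider parabolic category O for $\fgl_N$ with Levi subalgebra $\fgl_{\mu_0}\oplus\dots\oplus\fgl_{\mu_{m-1}}$. Let $\catO^\mu_\beta$ be the graded version of the block whose $\rho$-shifted highest weights have $\beta_i$ entries equal to $i$. Then $\bigoplus_\beta\catO^\mu_\beta$, with its graded translation functors, is a graded tensor product categorification of type $\mu$.

\begin{Proposition}[\cite{LW,BLW}]\label{pr:unique}
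Any two graded tensor product categorifications of type $\mu$ are related by a graded Morita equivalence $\Theta$ with isomorphisms $\Theta\bF_i\cong\bF_i\Theta$ respecting $x$ and $\tau$. It takes each graded standard module to a grading shift of the one with the same label.
\end{Proposition}
\begin{proof}
We have not normalized the gradings as in \cite[section 5]{BLW}, so we deduce this from the ungraded results. Let $L$ be a graded lift of the unique simple module of highest $\fsl_n$ weight. The functor
\[ \mathbb{U}(M)=\bigoplus_{j,\,d,\,i_1,\dots,i_d}\Hom(\bF_{i_d}\cdots\bF_{i_1}L,M\sh{j}) \]
takes values in graded modules over the quiver Hecke algebras. Define $\mathbb{U}'$ in the same way for the second categorification.

Two facts are proved in \cite{LW} (see also \cite[section 2]{BLW}). The functors $\mathbb{U},\mathbb{U}'$ are fully faithful on projectives. There is also an ungraded equivalence respecting $\bF_i$, $x$, $\tau$ and the labels. So the images under $\mathbb{U}$ and $\mathbb{U}'$ of the indecomposable projectives labelled $S$ are indecomposable, and are isomorphic as ungraded modules. They are therefore isomorphic up to a grading shift.

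Thus $\mathbb{U}$ and $\mathbb{U}'$ embed the two categories of graded projectives with the same image. This defines $\Theta$, with $\mathbb{U}'\Theta\cong\mathbb{U}$ on projectives. Both embeddings turn $\bF_i^R$ into restriction along the last strand, and turn the mates of $x,\tau$ into the action of the last strands. Hence $\Theta$ commutes with the $\bF_i^R$, compatibly with these mates. Taking left adjoints completes the proof.
\end{proof}

\section{The weight filtration}\label{se:filtration}

\subsection{Action of the basic functors on the bundles}
Let $d(S)$ be the sum of all the entries of a label $S$, and let $e(S)$ be the sum of their squares. Both depend only on the weight of $S$.

Consider a merge and a split at positions $i,i+1$, with $(\beta_i,\beta_{i+1})=(a,b)$. If $S$ is a label for $\beta$ with $S_i\cap S_{i+1}=\emptyset$, let $\bar S$ be the label for $\bar\beta$ obtained by taking the union of these two sets. Put
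\[ \ell(S)=\#\{(u,v)\in S_i\times S_{i+1}:u>v\}=\inv(S)-\inv(\bar S). \]
For $m=2$, the following result lifts the formulas of \cite[Proposition 6.4]{CK1} from the Grothendieck group.

\begin{Proposition}\label{pr:action}
\begin{enumerate}
\item If $S_i\cap S_{i+1}=\emptyset$ then $\Me_{a,b}\Delta(S)\cong\Delta(\bar S)\sh{-\ell(S)}$. Otherwise $\Me_{a,b}\Delta(S)=0$.
\item Let $R$ be a label for $\bar\beta$. Then $\Sp_{a,b}\Delta(R)$ is an iterated extension of the objects $\Delta(S)\sh{ab-\ell(S)}$, one for each $S$ with $\bar S=R$, and of shifts of objects $\Delta(S)$ with $d(S)=d(R)$ and $e(S)<e(R)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By the projection formula we may ignore the tensor factors at other positions. We write weights of $GL_b\times GL_a$ with the $b$ coordinates belonging to $Q_{i+1}$ first.

For (i), adding $\rho_{a+b}$ to the highest weight of
\[ \Sigma^{S_{i+1}}(Q_{i+1})\otimes(\det Q_{i+1})^{-a}\otimes\Sigma^{S_i}(Q_i) \]
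gives the concatenation $(S_{i+1},S_i)$. By Bott's theorem, the pushforward along $q$ vanishes if this sequence has a repeated entry. Otherwise we get $\Me_{a,b}\V(S)\cong\V(\bar S)[-\ell(S)]$. Shifting by $\{\inv(S)\}$ gives (i).

For (ii), put $U=R_i$ and $\rho'=(\rho_b,\rho_a)$. The Koszul complex of $X$ resolves $\Sp_{a,b}\V(R)$ by the bundles
\[ \Lambda^r(Q_{i+1}\otimes Q_i^\vee)\otimes\Sigma^U(L_{i+1}/L_{i-1})\otimes(\det Q_i)^b\{ab-2r\}, \]
placed in degree $-r$. Let $M_r$ be the corresponding representation of $GL_b\times GL_a$. This bundle has a filtration with one factor for each irreducible constituent of $M_r$. A constituent with highest weight $\gamma$ contributes $\Sigma^{S_{i+1}}(Q_{i+1})\otimes\Sigma^{S_i}(Q_i)\{ab-2r\}$, where $(S_{i+1},S_i)=\gamma+\rho'$.

Let $\varepsilon_s$ be the coordinate vectors. The weights $\gamma$ of $M_r$, with their multiplicities, are given by
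\begin{equation}\label{eq:weights}
\gamma+\rho'=\chi+\sum_{s<t}\varepsilon_{c(s,t)},\qquad c(s,t)\in\{s,t\}.
\end{equation}
Here $\chi$ is a weight of $\Sigma^U(\C^{a+b})$, we have $c(s,t)=s$ whenever $s,t$ lie in the same block, and $c(s,t)=s$ for exactly $r$ of the pairs with $s\le b<t$. Indeed, for $r=0$ the sum equals $\rho'+(0^b,b^a)$, and each factor of the exterior power adds some $\varepsilon_s-\varepsilon_t$.

The sum in \eqref{eq:weights} lies in the Minkowski sum of the segments $[\varepsilon_s,\varepsilon_t]$, which is the convex hull of the permutations of $\rho_{a+b}$. The weight $\chi$ lies in the convex hull of the permutations of $U-\rho_{a+b}$. Hence $\gamma+\rho'$ lies in the convex hull of the permutations of $U$. In particular its entries lie in $[0,m-1]$ and have the same sum as $U$. Also
\begin{equation}\label{eq:norm}
\|\gamma+\rho'\|\le\|U\|,
\end{equation}
with equality only when $\gamma+\rho'$ is a permutation of $U$. So every factor is a shift of some $\V(S)$ with $d(S)=d(R)$, and either $e(S)<e(R)$ or $\bar S=R$.

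Now suppose that $\bar S=R$, and put $\nu=(S_{i+1},S_i)$. The entries of $\nu$ are distinct. So the inner product of $\nu$ with the right side of \eqref{eq:weights} is maximized by exactly one choice of $\chi$ and $c$. Namely, $\chi$ is the extremal weight ordered like $\nu$, and each $c(s,t)$ selects the larger entry of $\nu$. For this choice the right side equals $\nu$, and $r=ab-\ell(S)$. Thus $\nu-\rho'$ has multiplicity one in $\bigoplus_rM_r$.

The weight $\nu-\rho'$ is dominant. If the constituent containing it had a different highest weight $\gamma$, we would have $\|\gamma+\rho'\|>\|\nu\|$, contradicting \eqref{eq:norm}. So $S$ contributes exactly one factor, and it is
\[ \V(S)[r]\{ab-2r\}=\V(S)\sh{ab-\ell(S)}\{\ell(S)\}. \]
Shifting by $\{\inv(R)\}$ gives (ii).
\end{proof}

\subsection{The subquotients}
Order the weights with a given sum $N$ by comparing the sequences $(d,e,\mu_0,\dots,\mu_{m-1})$ lexicographically. Let $D(Y_\beta)_{\le\mu}$ and $D(Y_\beta)_{<\mu}$ be generated by the $\Delta(S)$ of weight $\le\mu$ and $<\mu$ respectively. They are admissible by Lemma \ref{le:kap}. We call this the \textbf{weight filtration}, and put
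\[ D(Y_\beta)_\mu=D(Y_\beta)_{\le\mu}/D(Y_\beta)_{<\mu}. \]
By Proposition \ref{pr:action}, merges and splits preserve the filtration. They therefore act on the subquotients, where \eqref{eq:adj} still holds and the terms with $e(S)<e(R)$ vanish. For the rest of this section we work in these subquotients, and all labels have weight $\mu$.

\begin{Lemma}\label{le:quot}
The statements of Lemma \ref{le:kap} hold in $D(Y_\beta)_\mu$. This category is idempotent complete and its $\Hom^*$ spaces are finite dimensional.
\end{Lemma}
\begin{proof}
Divide by the objects $\Delta(R)$ of smaller weight one at a time. Let $S\succeq S'$ be two of the remaining labels. If $S\succ R$ then $\Hom^*(\Delta(S),\Delta(R))=0$. Otherwise $R\succ S'$, and $\Hom^*(\Delta(R),\Delta(S'))=0$. In both cases the quotient does not change $\Hom^*(\Delta(S),\Delta(S'))$. The last sentence holds because the quotient by an admissible subcategory is equivalent to its orthogonal.
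\end{proof}

When $\beta=(1^N)$, labels are sequences of numbers. The weakly decreasing sequence $S^{\max}$ is the largest one for $\prec$. Let $s_i$ exchange the entries at positions $i,i+1$, and let $\B_i=\Sp_{1,1}\circ\Me_{1,1}$ at these positions. The functor $\B_i$ is self-adjoint. By Proposition \ref{pr:action}, it kills $\Delta(S)$ if $S_i=S_{i+1}$. Otherwise $\B_i\Delta(S)$ is an extension of one shift of $\Delta(S)$ and one shift of $\Delta(s_iS)$. Since the $s_i$ act transitively on labels, we obtain the following.

\begin{Lemma}\label{le:gen}
Finitely many objects $\B_{i_1}\cdots\B_{i_r}\Delta(S^{\max})$ generate $D(Y_{(1^N)})_\mu$.
\end{Lemma}

For general $\beta$, let $\Me:D(Y_{(1^N)})_\mu\to D(Y_\beta)_\mu$ be an iterated merge and let $\Sp$ be the opposite iterated split. A \textbf{refinement} of $S$ is a sequence $\tilde S$ which lists the elements of $S_1$ in some order, then those of $S_2$, and so on. Then $\Me\,\Delta(\tilde S)$ is a shift of $\Delta(S)$, and $\Sp\,\Delta(S)$ is an iterated extension of shifts of the $\Delta(\tilde S)$.

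\begin{Lemma}\label{le:bruhat}
If $\Hom^*(\Delta(S),\Delta(S'))\ne0$ in $D(Y_\beta)_\mu$, then $S\le S'$.
\end{Lemma}
\begin{proof}
First let $\beta=(1^N)$. We use descending induction on $\inv(S)$. If $S=S^{\max}$ then $S'=S$ by Lemma \ref{le:quot}. Otherwise choose $i$ with $S_i<S_{i+1}$. The object $\Delta(S)$ lies in the subcategory generated by $\Delta(s_iS)$ and $\B_i\Delta(s_iS)$. By adjunction, $\Hom^*(\Delta(s_iS),\Delta(S''))\neq0$ for some $S''\in\{S',s_iS'\}$. Hence $s_iS\le S''$ by induction.

For $j\ne i$ the function $r_{j,a}$ is invariant under $s_i$, so $r_{j,a}(S)\le r_{j,a}(S')$. Since $S_i<S_{i+1}$, we also have
\[ r_{i,a}(S)=\max\big(r_{i-1,a}(S),\,r_{i+1,a}(S)-1\big)\le\max\big(r_{i-1,a}(S'),\,r_{i+1,a}(S')-1\big)\le r_{i,a}(S'). \]

For general $\beta$, choose a refinement $\tilde S$ of $S$. By adjunction $\Hom^*(\Delta(\tilde S),\Sp\,\Delta(S'))\ne0$. So $\tilde S\le\tilde S'$ for some refinement $\tilde S'$ of $S'$. Taking $j$ to be the partial sums of $\beta$ gives $S\le S'$.
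\end{proof}

\subsection{A highest weight structure}

\begin{Theorem}\label{th:hw}
There are finite dimensional graded algebras $A_\beta$ and equivalences $D(Y_\beta)_\mu\cong D(A_\beta)$ with the following properties. The $A_\beta$-modules form a highest weight category for the order $\le$, and the $\Delta(S)$ are graded lifts of its standard modules. Merges and splits are exact, and preserve both projectives and modules with a standard filtration.
\end{Theorem}
\begin{proof}
Let $\mathcal{F}_\beta$ be the class of iterated extensions of the objects $\Delta(S)\sh{j}$. Let $\mathcal{P}_\beta$ consist of those $P\in\mathcal{F}_\beta$ such that $\Hom(P,M[i])=0$ for all $M\in\mathcal{F}_\beta$ and $i\ne0$. The only shifts which appear in \eqref{eq:adj}, and in the surviving terms of Proposition \ref{pr:action}, are powers of $\sh{1}$. So merges and splits preserve the classes $\mathcal{F}_\beta$, and by adjunction they preserve the classes $\mathcal{P}_\beta$.

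By Lemma \ref{le:quot}, $\Delta(S^{\max})\in\mathcal{P}_{(1^N)}$. Applying $\Me$ to the sum of the objects in Lemma \ref{le:gen}, we obtain a generator $P\in\mathcal{P}_\beta$ of $D(Y_\beta)_\mu$. Section \ref{se:morita} now identifies $D(Y_\beta)_\mu$ with the perfect complexes over a finite dimensional graded algebra $A_\beta$. The objects of $\mathcal{F}_\beta$ become modules, and $A_\beta$ itself is filtered by the $\Delta(S)\sh{j}$. Comparing Grothendieck groups shows that $A_\beta$ has as many indecomposable projectives, up to grading shift, as there are labels.

Now forget the grading. The modules $\Delta(S)$ have scalar endomorphisms and no self-extensions. By Lemma \ref{le:bruhat}, $\Ext^*(\Delta(S),\Delta(S'))=0$ unless $S\le S'$. For such a family, the construction of Dlab and Ringel \cite[section 3]{DR} by universal extensions gives indecomposable modules $P(S)$ with two properties. There is a surjection $P(S)\to\Delta(S)$ whose kernel is filtered by modules $\Delta(S')$ with $S'>S$, and $\Ext^1(P(S),\Delta(S'))=0$ for all $S'$.

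It follows that every module filtered by the $\Delta(S)$ is a quotient of a sum of modules $P(S)$. In particular $A_\beta$ is a summand of such a sum, so every indecomposable projective is one of the $P(S)$. By the count above, the $P(S)$ are exactly the indecomposable projectives. This is the required highest weight structure. It implies that $A_\beta$ has finite global dimension, so all objects of $D(A_\beta)$ are perfect.

In a highest weight category, a module with a standard filtration and no $\Ext^1$ to standard modules is projective. So the objects of $\mathcal{P}_\beta$ are projective, and merges and splits preserve projectives. Their left adjoints do too, by \eqref{eq:adj}, and hence they are exact.
\end{proof}

\section{Relation to category O}

\begin{Theorem}\label{th:O}
Fix $m,n\ge2$. Ladder functors preserve the weight filtration. For each $\mu$ there are equivalences
\[ \Theta_\beta:D(Y_\beta)_\mu\to D^b(\catO^\mu_\beta) \]
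which commute with $\sh{1}$, take the $\V(S)$ to shifts of parabolic Verma modules, and intertwine all ladder functors. The same is true with $\bigoplus_\beta\catO^\mu_\beta$ replaced by any graded tensor product categorification of type $\mu$.
\end{Theorem}
\begin{proof}
The functors $\bE_i,\bF_i$ preserve the filtration. So do the divided powers, which are summands of shifted powers. The kernels of $\bT_i$ and of its adjoint $\bT_i^{-1}$ are iterated cones of products of divided powers, so they preserve it as well.

By Theorem \ref{th:hw}, $\bE_i$ and $\bF_i$ are given by graded bimodules over $\bigoplus_\beta A_\beta$. They are biadjoint up to grading shift and preserve standard filtrations. The morphisms of Theorem \ref{th:cautis} descend to the subquotients. By Proposition \ref{pr:action}, $\bF_i\Delta(S)$ has one standard factor for each way of moving an element of $S_i\smallsetminus S_{i+1}$ to $S_{i+1}$, and similarly for $\bE_i$. Thus $\bigoplus_\beta A_\beta$ is a graded tensor product categorification of type $\mu$. Proposition \ref{pr:unique} now gives the equivalences.

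They respect $\bF_i$, $x$, $\tau$ and the adjunction \eqref{eq:FR}. These data determine all the other 2-morphisms of a 2-representation \cite{Br}. So the equivalences identify the divided powers, and identify the Rickard complexes as complexes of bimodules. By section \ref{se:morita}, the functor induced by $\bT_i$ is given by this complex of bimodules. Hence $\bT_i$ and its inverse are also intertwined.
\end{proof}

When $Y_\beta$ is not a point, labels of more than one weight occur. The next result shows that the filtration cannot then be replaced by a direct sum.

\begin{Proposition}\label{pr:nosplit}
$D(Y_\beta)$ is not a direct sum of two non-zero triangulated subcategories which are stable under shifts.
\end{Proposition}
\begin{proof}
Let $\mathcal{L}$ be a very ample equivariant line bundle. The objects $\mathcal{L}^r$ with $r\ge0$ are indecomposable, and $\Hom^*(\O,\mathcal{L}^r)\ne0$. So they all lie in one summand. An object orthogonal to all their shifts is zero.
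\end{proof}

\section{Relation to the Chen--Khovanov invariant}\label{se:arc}

From now on $m=2$. Following \cite{CK1}, a cap creates two strands and a cup joins two strands. Their functors at positions $i,i+1$ are
\[ \G^i=\iota_*(q^*(\cdot)\otimes\E_i)\{1-i\},\qquad\F^i=q_*(\iota^*(\cdot)\otimes\E_{i+1}^\vee)\{i\}. \]
We have $(\G^i)^R\cong\F^i\sh{-1}$, $(\G^i)^L\cong\F^i\sh{1}$ and $\F^{i+1}\G^i\cong\id$ \cite[Lemma 4.4, Proposition 5.6]{CK1}. Using $\{1\}=[1]\sh{-1}$, \cite[Theorem 4.6]{CK1} says that the four types of oriented crossing act by the cones
\begin{equation}\label{eq:cross}
\begin{aligned}
&\underline{\id\sh{1}}\to\G^i\F^i\sh{2}, &\qquad& \G^i\F^i\sh{-2}\to\underline{\id\sh{-1}},\\
&\id\sh{-2}\to\underline{\G^i\F^i\sh{-1}}, && \underline{\G^i\F^i\sh{1}}\to\id\sh{2}.
\end{aligned}
\end{equation}
The maps are units and counits, and the underlined terms lie in degree zero.

\subsection{The arc algebras}\label{se:K}
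We use the presentation of the algebras and bimodules of \cite{ChK} given in \cite{BS1,BS2}, writing $0$ for $\vee$ and $1$ for $\wedge$. So $K_{n,k}$ is the algebra of the block of sequences $\delta\in\{0,1\}^n$ with $k$ ones. It is zero unless $0\le k\le n$. We need the following facts.
\begin{enumerate}
\item The algebra $K_{n,k}$ is indecomposable, non-negatively graded and quasi-hereditary \cite{BS1}. We write $V(\delta)$ for its standard modules and $P(\delta)$ for their projective covers.
\item Crossingless tangles act by graded bimodules, compatibly with composition. The cap and cup functors $G^i,F^i$ are exact and preserve projectives. They satisfy $(G^i)^R\cong F^i\sh{-1}$, $(G^i)^L\cong F^i\sh{1}$ and $F^iG^i\cong\id\sh{1}\oplus\id\sh{-1}$ \cite{BS2}.
\item Fix $\mu=(\mu_0,\mu_1)$. For $\beta\in\{0,1,2\}^n$ with $p$ ones, $t$ twos and sum $\mu_0+\mu_1$, put $K_\beta=K_{p,\mu_1-t}$. Then $\bigoplus_\beta K_\beta$ is a graded tensor product categorification of type $\mu$ \cite[sections 3 and 5]{BS3}. The functor $\bF_j$ is a cap if $(\beta_j,\beta_{j+1})=(2,0)$, a cup if this pair is $(1,1)$, and the identity if it is $(1,0)$ or $(2,1)$.
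\end{enumerate}
The invariant $\Phi$ assigns to crossings the complexes \eqref{eq:cross}, with $G^iF^i$ in place of $\G^i\F^i$ and with saddle maps as differentials. Other conventions for grading the cap bimodules differ by shifts depending only on the block, and can be absorbed into $\Theta$.

\begin{Lemma}\label{le:end}
Let $T$ be a crossingless tangle without circles. On any block where $\Phi(T)\ne0$, the space $\Hom(\Phi(T),\Phi(T)\sh{j})$ is zero for $j<0$ and is $\C$ for $j=0$.
\end{Lemma}
\begin{proof}
Write $T$ as a sequence of cups followed by a sequence of caps. Remove them one at a time using the adjunctions and the formula for $F^iG^i$. This expresses the space as a sum of spaces $\Hom(\id,\id\sh{j-2s})$ on the intermediate block, where $s\ge0$ and $s=0$ occurs once. These are graded pieces of the centre of an indecomposable, non-negatively graded algebra whose degree zero part is spanned by orthogonal idempotents.
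\end{proof}

\subsection{The decomposition of $D(Y_n)$}
Let $\beta\in\{0,1,2\}^n$ have $p$ ones, and let $t_j$ be the number of twos before position $j$. If $\beta_j=2$ then $L_j=z^{-1}L_{j-1}$. So taking the spaces $z^{t_j}L_j$ with $\beta_j=1$ defines an isomorphism $Y_\beta\to Y_p$. If the $i$th one is at position $j$, this identifies $Q_j$ with $\E_i\{2t_j\}$. Let $\kappa_\beta:D(Y_\beta)\to D(Y_p)$ be the pushforward followed by $\{c(\beta)\}$, where
\[ c(\beta)=\sum_{j:\,\beta_j=2}(1+\beta_1+\dots+\beta_{j-1}). \]
If $\beta$ has $t$ twos, then $\kappa_\beta$ takes the $\V(S)$ of weight $\mu$ to shifts of the $\E^\delta$ with $\sum\delta_i=\mu_1-t$.

\begin{Lemma}\label{le:dict}
The equivalences $\kappa_\beta$ turn $\Sp_{1,1}$ and $\Me_{1,1}$ into the functors $\G^i$ and $\F^i$. They turn $\bF_j$ into a cap, a cup or the identity, according to the rule in section \ref{se:K}(iii).
\end{Lemma}
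\begin{proof}
Consider an entry $2$ with $i-1$ ones and $t$ twos before it. Under the pushforwards, the corresponding split and merge become $\G^i\{2t+i\}$ and $\F^i\{-2t-i\}$. Splitting this entry lowers $c(\beta)$ by $2t+i$, which proves the first claim. The second follows from the definition of $\bF_j$, using $\F^{i+1}\G^i\cong\id$ for the pair $(2,1)$.
\end{proof}

\begin{Proposition}\label{pr:sod}
For an $(n,n')$ tangle $T$, the functor $\Psi(T)$ maps $D_{n,k}$ to $D_{n',k'}$, where $n-2k=n'-2k'$. We have $\Hom^*(D_{n,k},D_{n,l})=0$ for $k<l$, so that $D(Y_n)=\langle D_{n,n},\dots,D_{n,0}\rangle$. Each $D_{n,k}$ maps by an equivalence to the corresponding subquotient of the weight filtration.
\end{Proposition}
\begin{proof}
When $m=2$ we have $d(S)=e(S)$, so there are no terms of the second kind in Proposition \ref{pr:action}(ii). This proves the first claim for caps and cups. It follows for crossings by \eqref{eq:cross}.

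Let $k<l$. The objects $X\in D_{n,k}$ with $\Hom^*(X,D_{n,l})=0$ form a thick subcategory, which is stable under the self-adjoint functors $\G^i\F^i$. Every $\delta$ with $l$ ones satisfies $\delta\prec(1^k,0^{n-k})$. So this subcategory contains $\E_1\otimes\dots\otimes\E_k$, by Lemma \ref{le:kap}. The argument for Lemma \ref{le:gen} shows that it is all of $D_{n,k}$. The last claim follows from this vanishing.
\end{proof}

\subsection{Construction of the equivalences}
Theorem \ref{th:O} involves a bounded number of strands. We now produce one family of equivalences which works for all tangles.

\begin{Proposition}\label{pr:caps}
There are equivalences $\Theta:D_{n,k}\to D(K_{n,k})$, for all $n$ and $k$, which take $\E^\delta$ to a shift of $V(\delta)$ and satisfy $\Theta\G^i\cong G^i\Theta$ for all caps.
\end{Proposition}
\begin{proof}
Fix an integer $w$. For $p=|w|,|w|+2,\dots$ write $D_p$ and $K_p$ for $D_{p,k}$ and $K_{p,k}$, where $p-2k=w$. By an \textbf{$N$-family} we mean equivalences $\Theta_p:D_p\to D(K_p)$ for $p\le N$ with the stated properties. We normalize them by a common shift so that $\Theta_{|w|}$ takes the unique $\E^\delta$ in $D_{|w|}$ to $V(\delta)$.

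We first show that $N$-families exist. Let $N\ge\max(2,|w|)$ have the same parity as $w$. Apply Theorem \ref{th:O} with $n=N$ and $\mu=(\frac{N+w}2,\frac{N-w}2)$ to the categorification $\bigoplus K_\beta$. By Proposition \ref{pr:sod}, each $\beta$ with $t$ twos and $t$ zeros gives an equivalence
\[ \Theta_\beta\kappa_\beta^{-1}:D_{N-2t}\to D(K_{N-2t}). \]
Use only those $\beta$ in which every $2$ precedes every $0$. For fixed $t$, these are connected by the moves $(1,0)\leftrightarrow(0,1)$ and $(2,1)\leftrightarrow(1,2)$. The functors $\bF_j$ for these moves are the identity on both sides, by Lemma \ref{le:dict}. So all these $\beta$ give isomorphic equivalences. For $t\ge1$ and $p=N-2t$, the $i$th cap is $\bF_j$ at the pair $(2,0)$ in
\[ \beta=(2^{t-1},1^{i-1},2,0,1^{p-i+1},0^{t-1}). \]
Hence the equivalences commute with all caps, and after a shift they form an $N$-family.

Next we show that $\Theta_p^{-1}(P(\delta))$ does not depend on the family. Two families differ by autoequivalences $\Omega_p$ of $D(K_p)$ which take each $V(\delta)$ to a shift of itself. If the finite dimensional bigraded space $\Hom^*(V(\delta),V(\delta'))$ is non-zero, then the shifts for $\delta$ and $\delta'$ agree. Since $K_p$ is indecomposable, they all equal a single shift $\sigma_p$.

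The functor $\sigma_p^{-1}\Omega_p$ fixes the standard modules. It therefore preserves modules with a standard filtration, and the projectives among them. It acts trivially on the Grothendieck group, so it fixes each $P(\delta)$. Applying $\Omega_{p+2}G^i\cong G^i\Omega_p$ to $K_p$ gives $\sigma_{p+2}=\sigma_p$, because $G^iK_p$ is a non-zero projective. By our normalization every $\sigma_p$ is trivial.

We thus have a well-defined generator $\bigoplus_\delta\Theta_p^{-1}(P(\delta))$ of $D_p$ for every $p$. Let $A_p$ be its algebra, as in section \ref{se:morita}. The caps $\G^i$ are given by finite dimensional graded bimodules over these algebras. It remains to find graded algebra isomorphisms $A_p\to K_p$ which match the idempotents labelled by $\delta$, together with compatible isomorphisms of the cap bimodules.

The conditions on these maps and their inverses form a countable system of polynomial equations in countably many unknowns. Any finite subsystem is solved by an $N$-family with $N$ large. So the equations lie in a maximal ideal of the polynomial ring. Its residue field has countable dimension over $\C$, and hence equals $\C$. This gives a solution of the whole system.
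\end{proof}

\subsection{Tangles and cobordisms}

\begin{Theorem}\label{th:tangles}
For every tangle diagram $T$ there is an isomorphism $\Theta\Psi(T)\cong\Phi(T)\Theta$ of functors on $D_{n,k}$. Under these isomorphisms, the maps which $\Psi$ and $\Phi$ assign to a tangle cobordism agree up to a non-zero scalar, which may depend on $k$.
\end{Theorem}
\begin{proof}
Caps are treated in Proposition \ref{pr:caps}, and cups follow by taking right adjoints.

On the algebraic side, a geometric crossing is therefore the cone of a unit or counit as in \eqref{eq:cross}. If $G^iF^i=0$ on the block, there is nothing more to check. Otherwise, adjunction and Lemma \ref{le:end} show that
\begin{equation}\label{eq:saddle}
\Hom(G^iF^i\sh{-1},\id)\cong\C\cong\Hom(\id,G^iF^i\sh{1}).
\end{equation}
The saddle maps are non-zero, since closing them with a cap and a cup gives the multiplication and comultiplication of $\C[x]/(x^2)$. So they are non-zero multiples of the counit and unit, and the cones agree. Composing the isomorphisms for caps, cups and crossings gives the isomorphism for $T$.

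For cobordisms we use Khovanov's rigidity argument, as in \cite[section 7]{CK1}. It suffices to treat the elementary movies. A Reidemeister move, pitchfork move or exchange of heights acts by an isomorphism in both theories. The tangle involved is isotopic to a crossingless tangle without circles, composed on either side with braids. Braids act invertibly, so by Lemma \ref{le:end} the isomorphism is unique up to a scalar.

The saddle maps of \cite{CK1} are units and counits, so they are covered by \eqref{eq:saddle}. In both theories a birth is the inclusion of the summand $\id\sh{1}$ of $F^iG^i$, and a death is the projection onto $\id\sh{-1}$. By Lemma \ref{le:end}, the spaces $\Hom(\id\sh{1},F^iG^i)$ and $\Hom(F^iG^i,\id\sh{-1})$ are one dimensional. This completes the proof.
\end{proof}

\begin{Remark}
For links, the identity $\C[-i]\{-j\}=\C[-i-j]\sh{j}$ accounts for the change of indices $(i,j)\mapsto(i+j,j)$ in \cite[Theorem 8.2]{CK1}.
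\end{Remark}

\section{Recovering $\Psi$ from the Khovanov complex}\label{se:recover}

We now describe $\Psi(T)$ on the whole of $D(Y_n)$. The structure sheaf of $Y_r$ lies in $D_{r,0}$, so Theorem \ref{th:tangles} applies to it.

\begin{Lemma}\label{le:linear}
Let $U$ be a $(0,2s)$ tangle and let $\pi:Y_{r+2s}\to Y_r$ be the projection. As functors on $D(Y_r)$,
\[ \Psi(I_r\sqcup U)\cong\pi^*(\cdot)\otimes\Theta^{-1}\Phi(I_r\sqcup U)\Theta(\O_{Y_r}). \]
\end{Lemma}
\begin{proof}
By the definitions in \cite[section 4.2]{CK1}, the kernel of a cap, cup or crossing at a position $i>r$ is a shifted line bundle on a correspondence which leaves $L_1,\dots,L_r$ unchanged. By the projection formula, its functor commutes with tensoring by objects pulled back from $Y_r$. Hence
\[ \Psi(I_r\sqcup U)\cong\pi^*(\cdot)\otimes\Psi(I_r\sqcup U)(\O_{Y_r}), \]
and we apply Theorem \ref{th:tangles}.
\end{proof}

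For an $(n,n')$ tangle $T$, let $T^\flat$ be the $(0,n+n')$ tangle consisting of $n$ nested caps followed by $I_n\sqcup T$. Let $C_n$ be the $(2n,0)$ tangle of $n$ nested cups. Isotopy invariance \cite[Theorem 4.2]{CK1} gives
\begin{equation}\label{eq:bend}
\Psi(I_r\sqcup T)\cong\Psi(I_r\sqcup C_n\sqcup I_{n'})\circ\Psi(I_{r+n}\sqcup T^\flat).
\end{equation}
Together with Lemma \ref{le:linear}, this is a formula for $\Psi(T)$ in which $T$ enters only through $\Phi$.

Let $\mathrm{Cob}$ be Bar-Natan's graded additive $\C$-linear category of crossingless tangles and dotted cobordisms, with the relation that two dots on a component give zero \cite[section 11]{BN}. Let $[[T]]$ be the Khovanov complex of $T$ in $\mathrm{Cob}$. Bending identifies the categories $\mathrm{Cob}$ for $(n,n')$ and $(0,n+n')$ tangles, and takes $[[T]]$ to $[[T^\flat]]$.

We use two features of the construction in \cite{Kh,ChK}. First, the bimodules and their maps are induced by the TQFT of $\C[x]/(x^2)$. So $a\mapsto\Phi(I_r\sqcup a)$ is an additive functor on $\mathrm{Cob}$, and $\Phi(I_r\sqcup T)$ is its value on $[[T]]$. Second, for crossingless $(0,2s)$ tangles, $a\mapsto\Phi(a)(\C)$ is a fully faithful functor from $\mathrm{Cob}$ to graded projective $K_{2s,s}$-modules. Indeed, on both sides the morphisms between crossingless matchings form Khovanov's arc algebra.

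\begin{Theorem}\label{th:recover}
For $(n,n')$ tangles $T,T'$ the following are equivalent.
\begin{enumerate}
\item $\Psi(I_r\sqcup T)\cong\Psi(I_r\sqcup T')$ for all $r\ge0$.
\item $\Phi(I_r\sqcup T)\cong\Phi(I_r\sqcup T')$ for all $r\ge0$.
\item $[[T]]$ and $[[T']]$ are homotopy equivalent.
\end{enumerate}
In (i) and (ii) it is enough to take $r=n$.
\end{Theorem}
\begin{proof}
Assume (iii). Applying the additive functors above gives (ii), and also gives $\Phi(I_{r+n}\sqcup T^\flat)\cong\Phi(I_{r+n}\sqcup T'^\flat)$ for all $r$. Lemma \ref{le:linear} and \eqref{eq:bend} then give (i).

Conversely, assume (i) or (ii) for $r=n$, and evaluate on the object given by $n$ nested caps. Using Theorem \ref{th:tangles} in case (i), we obtain $\Phi(T^\flat)(\C)\cong\Phi(T'^\flat)(\C)$. These are bounded complexes of projectives, so they are homotopy equivalent. By full faithfulness, so are $[[T^\flat]]$ and $[[T'^\flat]]$. This is (iii).
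\end{proof}

\end{document}
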